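# A short self-contained proof of the Studentized central limit theorems in linear structural error-in-variables models

Claude

*Autonomous unpublished manuscript*

**Abstract:** Martsynyuk (2007a) proved Studentized and self-normalized central limit theorems (CLT's) for modified least squares estimators in a linear structural error-in-variables model whose explanatory variable is in the domain of attraction of the normal law. For the slope in the no-intercept model, she showed that this condition is also necessary. We give a short proof of both directions that uses only textbook probability. In particular, the theorems of Giné, Götze and Mason, of Maller and of O'Brien, on which the original proof depends, are not assumed. Necessity comes from a random halving of the sample and one polynomial identity. Sufficiency comes from one truncation and the triangle inequality. The same estimates remove the moment condition of order $8/3$ from the accompanying confidence intervals.

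## Contents

1. Introduction
2. Main results
3. Proofs of main results
   - 3.1 Some auxiliary results
   - 3.2 Proofs of Theorems 1–4 and Corollary 1

## 1. Introduction

Suppose that the data $(y_i,x_i)$, $1\le i\le n$, satisfy

$$y_i=\beta\xi_i+\alpha+\delta_i,\qquad x_i=\xi_i+\varepsilon_i. \tag{1}$$

The explanatory variables $\xi_i$ and the errors $(\delta_i,\varepsilon_i)$ are unobserved, and the parameters of interest are $\beta$ and $\alpha$. The following conditions are those of Martsynyuk (2007a).

**(A)** The pairs $(\delta_i,\varepsilon_i)$ are i.i.d. copies of a centered vector $(\delta,\varepsilon)$ with finite fourth moments. Its covariance matrix is positive definite, with entries $E\delta^2=\lambda\theta$, $E\delta\varepsilon=\mu$ and $E\varepsilon^2=\theta$.

**(B)** The $\xi_i$ are i.i.d. copies of a variable $\xi$ in the domain of attraction of the normal law (DAN). That is, $(\sum_{i=1}^n\xi_i-a_n)/b_n\xrightarrow{\mathcal D}N(0,1)$ for some constants $a_n$ and $b_n>0$.

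**(C)** The explanatory variables are independent of the errors.

**Remark 1.** We use the classical description of DAN (Gnedenko and Kolmogorov (1954), §§26, 35; Feller (1971), Section XVII.5). Write $g_Z(t)=E\min(Z^2/t^2,1)$. A nondegenerate $Z$ is in DAN if and only if

$$P(|Z|>t)=o(g_Z(t)),\qquad t\to\infty. \tag{2}$$

This is Lévy's criterion. Its usual form has $t^{-2}EZ^2\mathbf 1_{\{|Z|\le t\}}=g_Z(t)-P(|Z|>t)$ in place of $g_Z(t)$, and the two forms are clearly equivalent.

If $Z\in\mathrm{DAN}$, then $E|Z|<\infty$, and the norming constants are $b_n=\sqrt n\,\ell_n$ with $\ell_n$ slowly varying. When the variance is finite we take $\ell_n^2=\operatorname{Var}Z$. When it is infinite, $\ell_n\to\infty$ and

$$nP(|Z|>\eta b_n)\to0\ \text{ for every }\eta>0,\qquad nb_n^{-2}EZ^2\mathbf 1_{\{|Z|\le b_n\}}\to1. \tag{3}$$

For $a,b\in\mathbb R^n$, let $\overline a$ be the mean of the coordinates, $a^\circ=(a_i-\overline a)_{i\le n}$, $\|a\|$ the Euclidean norm and $\langle a,b\rangle$ the inner product. Note that $\|a^\circ\|\le\|a\|$. Set $c=0$ if $\alpha$ is known to be zero and $c=1$ otherwise, and let $s_{i,ab}=(a_i-c\overline a)(b_i-c\overline b)$.

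There are two identifiability settings. In the first ($j=1$), $\lambda\theta$ and $\mu$ are known. In the second ($j=2$), $\theta$ and $\mu$ are known. We fix $j$, omit it from the notation, and put

$$(r_i,w_i)=\begin{cases}(s_{i,yy}-\lambda\theta,\ s_{i,xy}-\mu),&j=1,\\ (s_{i,xy}-\mu,\ s_{i,xx}-\theta),&j=2,\end{cases}\qquad U=\overline w. \tag{4}$$

The modified least squares estimators are

$$\widehat\beta=\overline r/U,\qquad \widehat\alpha=\overline y-\widehat\beta\,\overline x. \tag{5}$$

They are used when $U\ne0$ and $\overline r>0$ if $j=1$, and when $U>0$ if $j=2$. We shall see that these side conditions hold with probability tending to one. A ratio with zero denominator is read as zero.

Throughout, **$\xi$ is nondegenerate, and $\beta\ne0$ if $j=1$**. Both assumptions are implicit in Martsynyuk (2007a), and Theorem 1 needs them (cf. Remark 2).

The original proof studies linear forms in a seven-dimensional vector. It combines O'Brien's (1980) characterization of DAN by negligibility of the largest term, Maller's (1981) theorem on products and its converse, and a closure property of DAN under sums. Its deepest input is the theorem of Giné, Götze and Mason (1997), which says that a self-normalized i.i.d. sum is asymptotically standard normal exactly when the summands are centered and in DAN. Martsynyuk (2007b) obtains joint CLT's by way of multivariate Student statistics.

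Two recent papers contain the necessity half of the Giné–Götze–Mason theorem as a special case. Li, Liu, Shao, Shi and Xu (2026) treat independent triangular arrays through joint limit laws and entropy comparisons. Wang and Zhou (2026) treat random vectors, by an argument that is the closest to ours. They bound moments by block estimates, a Paley–Zygmund argument and an expansion over index patterns. They then control the three-index terms of the fourth moment by a positive kernel and the Cauchy–Schwarz inequality, control the four-index terms by a perturbation argument, and finish with a negligibility characterization of the domain of attraction.

Lemmas 1–3 below prove in full the necessity statement that we need. The plan of deducing $nE(X_1/V_n)^4\to0$ from convergence of moments is due to Giné, Götze and Mason, as is the conclusion of Lemma 1. The simplification lies in three places.

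- All moment bounds follow from one inequality, obtained by halving the sample at random. It is in the spirit of Hoffmann-Jørgensen (1974).
- One polynomial identity collects all mixed terms of the fourth moment into a single expectation, which is bounded by the Cauchy–Schwarz inequality.
- Criterion (2) is read off directly and passed to $\xi$ by two elementary inequalities, so no closure theorem for DAN is needed.

The Laplace representation of the denominator in Lemma 2 is a standard device (cf. Fuchs, Joffe and Teugels (2002)). The nonnegativity of $\Delta_n$ in that lemma is also known (cf. Jonsson (2010), Wang and Zhou (2026)). Beyond Remark 1, we use only the law of large numbers, the classical and Lyapunov CLT's, and Slutsky's theorem.

## 2. Main results

Theorems 1–3 and Corollary 1 are the results with the same numbers in Martsynyuk (2007a), written in vector notation. All limits are as $n\to\infty$. Define

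$$\begin{aligned}u_i&=r_i-\beta w_i,& v_i&=y_i-\alpha-\beta x_i-(\overline x/U)u_i,\\ \widetilde u_i&=r_i-\widehat\beta w_i,&\widetilde v_i&=y_i-\alpha-\widehat\beta x_i-(\overline x/U)\widetilde u_i.\end{aligned} \tag{6}$$

**Theorem 1.** *Let $c=0$, let the $\xi_i$ be i.i.d. with $E|\xi|<\infty$, and suppose* **(A)** *and* **(C)**. *For either value of $j$, each of the following statements is equivalent to* **(B)**:

(a) $\sqrt{n(n-1)}\,U(\widehat\beta-\beta)/\|u^\circ\|\xrightarrow{\mathcal D}N(0,1)$;

(b) $nU(\widehat\beta-\beta)/\|u\|\xrightarrow{\mathcal D}N(0,1)$.

**Theorem 2.** *Under* **(A)**–**(C)**, *for either value of $c$ and of $j$, statements* (a) *and* (b) *of Theorem 1 hold, and*

$$nU(\widehat\beta-\beta)/\|\widetilde u\|\xrightarrow{\mathcal D}N(0,1). \tag{7}$$

**Theorem 3.** *Under* **(A)**–**(C)**, *for either value of $c$ and of $j$,*

(a) $\sqrt{n(n-1)}\,(\widehat\alpha-\alpha)/\|v^\circ\|\xrightarrow{\mathcal D}N(0,1)$;

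(b) $\sqrt{n(n-1)}\,(\widehat\alpha-\alpha)/\|\widetilde v^{\,\circ}\|\xrightarrow{\mathcal D}N(0,1)$.

**Corollary 1.** *Under* **(A)**–**(C)**, *with $\ell_n$ associated with $\xi$ as in Remark 1, both $\sqrt n\,\ell_n(\widehat\beta-\beta)$ and $\sqrt n(\widehat\alpha-\alpha)$ converge in distribution to centered normal laws with positive variances.*

**Remark 2.** The two standing assumptions cannot be dropped from Theorem 1. Take independent standard normal errors.

If $\xi\equiv1$ and $\beta\ne0$, the $u_i$ are i.i.d. and centered, with finite positive variance. Then (a) and (b) hold, although **(B)** fails.

If $j=1$ and $\beta=0$, then $u_i=\delta_i^2-1$ carries no information about $\xi$. Moreover, the side condition $\overline r>0$ fails with probability tending to $1/2$.

In Martsynyuk (2007a), $\operatorname{Var}\xi>0$ is used in the proof of Lemma 7, and $\beta\ne0$ is used in the proof of Theorem 1 and in formula (61).

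### Confidence intervals for the slope and intercept

Let $0<\gamma<1$, and let $z$ be the $1-\gamma/2$ quantile of $N(0,1)$. By (7) and Theorem 3(b), the intervals with endpoints

$$\widehat\beta\mp\frac{z\|\widetilde u\|}{n|U|}\qquad\text{and}\qquad\widehat\alpha\mp\frac{z\|\widetilde v^{\,\circ}\|}{\sqrt{n(n-1)}}$$

have asymptotic coverage $1-\gamma$. Inverting the statistics of Theorem 1 instead gives intervals of the type of Fieller (1954).

**Theorem 4.** *Suppose* **(A)**–**(C)**. *Let $(F,A,B)$ be either $(n(n-1)U^2,r^\circ,w^\circ)$ or $(n^2U^2,r,w)$, and put*

$$D=z^2F\|A-\widehat\beta B\|^2-z^4\big(\|A\|^2\|B\|^2-\langle A,B\rangle^2\big).$$

*With probability tending to one, $F>z^2\|B\|^2$ and $D\ge0$. The interval with endpoints*

$$\frac{F\widehat\beta-z^2\langle A,B\rangle\mp\sqrt D}{F-z^2\|B\|^2} \tag{8}$$

*contains $\beta$ with probability tending to $1-\gamma$.*

**Remark 3.** For $j=1$, these are the intervals of Theorem 4 in Martsynyuk (2007a), where $E|\xi|^{8/3}<\infty$ is assumed. Here **(B)** suffices, so $\xi$ may have infinite variance.

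## 3. Proofs of main results

### 3.1. Some auxiliary results

In Lemmas 1–3, $X,X_1,X_2,\ldots$ are arbitrary i.i.d. real random variables, and

$$S_n=\sum_{i=1}^nX_i,\qquad V_n=\Big(\sum_{i=1}^nX_i^2\Big)^{1/2},\qquad T_n=\frac{S_n}{V_n},\qquad K_n=nE\Big(\frac{X_n}{V_n}\Big)^4.$$

**Lemma 1.** *If $(T_n)$ is tight, then $\sup_nE|T_n|^k<\infty$ for every $k>0$.*

*Proof.* Put $p(t)=\frac43\sup_nP(|T_n|>t)$. We claim that

$$p(2t+2)\le p(t)^2,\qquad t>0. \tag{9}$$

Split $\{1,\ldots,n\}$ into sets $I$ and $J$ by fair coin tosses, independent of each other and of the sample. Let $S_I,T_I$ and $S_J,T_J$ be the sums and self-normalized sums of the two subsamples.

Given the sample, $S_I-S_J$ has second moment $V_n^2$. Hence $|S_I-S_J|\le2V_n$ with conditional probability at least $3/4$. If this happens and $|T_n|>2t+2$, then both $|S_I|$ and $|S_J|$ exceed $tV_n$, and so both $|T_I|$ and $|T_J|$ exceed $t$. Given the tosses, the two subsamples are independent i.i.d. samples. Therefore

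$$\tfrac34P(|T_n|>2t+2)\le P(|T_I|>t,\ |T_J|>t)\le\big(\tfrac34p(t)\big)^2,$$

which proves (9).

By tightness, $p(t_0)\le1/2$ for some $t_0>0$. Iterating (9) gives $p(2^l(t_0+2)-2)\le2^{-2^l}$ for all integers $l\ge0$. Since $p$ is nonincreasing, it decays exponentially. $\square$

**Lemma 2.** *Let $\Delta_n=ET_n^2-P(V_n>0)$. For $n\ge2$,*

$$\big(ET_n^4-3P(V_n>0)+2K_n\big)^2\le2\Delta_{n+1}\,E\big(T_{n-1}^3+3T_{n-1}\big)^2. \tag{10}$$

*Proof.* For $s>0$, let $\varphi(s)=Ee^{-sX^2}$ and $\psi(s)=E(Xe^{-sX^2})$. We use $\int_0^\infty s^{k-1}e^{-sv}\,ds=(k-1)!\,v^{-k}$ for $k=1,2,3$. Fubini's theorem applies each time because, for fixed $n$, the ratios being averaged are bounded. Their numerators vanish whenever their denominators do.

Expanding $T_{n+1}^2$ gives

$$\Delta_{n+1}=(n+1)n\,E\frac{X_1X_2}{V_{n+1}^2}=(n+1)n\int_0^\infty\psi(s)^2\varphi(s)^{n-1}\,ds. \tag{11}$$

Next, consider the polynomial identity

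$$\omega\big\{(T-\omega)^3+3(T-\omega)(1-\omega^2)\big\}=\omega(T^3+3T)-3\omega^2(T^2+1)+2\omega^4. \tag{12}$$

On $\{V_n>0\}$, take $T=T_n$ and $\omega=\omega_i=X_i/V_n$, and sum over $i\le n$. Since $\sum\omega_i=T_n$ and $\sum\omega_i^2=1$, the right sides add up to $T_n^4-3+2\sum\omega_i^4$. For $i=n$, the left side is $X_nH/V_n^4$, where

$$H=S_{n-1}^3+3S_{n-1}V_{n-1}^2$$

is independent of $X_n$. By exchangeability,

$$ET_n^4-3P(V_n>0)+2K_n=nE\frac{X_nH}{V_n^4}=n\int_0^\infty s\,\psi(s)\,E\big(He^{-sV_{n-1}^2}\big)\,ds.$$

Apply the Cauchy–Schwarz inequality with respect to the measure $e^{-sV_{n-1}^2}\,dP\,ds$ to the functions $n\psi(s)$ and $sH$. The square of the last expression is then at most

$$n^2\int_0^\infty\psi(s)^2\varphi(s)^{n-1}\,ds\ \cdot\ E\int_0^\infty s^2H^2e^{-sV_{n-1}^2}\,ds.$$

The first factor is at most $\Delta_{n+1}$ by (11). The second equals $2E(H^2/V_{n-1}^6)=2E(T_{n-1}^3+3T_{n-1})^2$. $\square$

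**Lemma 3.** *If $T_n\xrightarrow{\mathcal D}N(0,1)$, then $P(|X|>t)=o(g_X(t))$ as $t\to\infty$.*

*Proof.* By Lemma 1 and uniform integrability, $ET_n^2\to1$, $ET_n^4\to3$, and $ET_n^6$ is bounded. Also $P(V_n=0)\le P(T_n=0)\to0$. Thus $\Delta_n\to0$, and (10) gives $K_n\to0$.

Since $X$ is not a.s. zero, $g_X(t)>0$. Let $n=n(t)=\lceil1/(2g_X(t))\rceil$. By dominated convergence, $g_X(t)\to0$, so $n(t)\to\infty$ as $t\to\infty$. We have

$$P(V_{n-1}>t)\le E\min(V_{n-1}^2/t^2,1)\le(n-1)g_X(t)\le\tfrac12.$$

If $|X_n|>t\ge V_{n-1}$, then $(X_n/V_n)^4\ge1/4$. By independence,

$$K_{n(t)}\ge\frac{n(t)}8P(|X|>t)\ge\frac{P(|X|>t)}{16\,g_X(t)},$$

and the left side tends to zero. $\square$

The last lemma serves for sufficiency. It is essentially a special case of Maller (1981), and the usual truncation proves it.

**Lemma 4.** *Let $Z\in\mathrm{DAN}$ have infinite variance and norming constants $b_n$. Let $e$ be independent of $Z$, with $Ee=0$, $Ee^2=\sigma^2>0$ and $Ee^4<\infty$. For i.i.d. copies $(Z_i,e_i)$,*

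$$\frac{\max_{i\le n}|Z_i|}{b_n}\xrightarrow P0,\quad\frac{\sum Z_i^2}{b_n^2}\xrightarrow P1,\quad\frac{\sum Z_i^2e_i^2}{b_n^2}\xrightarrow P\sigma^2,\quad\frac{\sum Z_ie_i}{b_n}\xrightarrow{\mathcal D}N(0,\sigma^2).$$

*Proof.* The first limit follows from (3). We may therefore replace $Z_i/b_n$ by $Z_{ni}=b_n^{-1}Z_i\mathbf 1_{\{|Z_i|\le b_n\}}$. By (3), $nEZ_{n1}^2\to1$. For every $\eta>0$,

$$nEZ_{n1}^4\le\eta^2nEZ_{n1}^2+nP(|Z|>\eta b_n),$$

so $nEZ_{n1}^4\to0$. Chebyshev's inequality now gives the second and third limits. The variables $Z_{ni}e_i$ are centered, so Lyapunov's theorem gives the fourth. $\square$

### 3.2. Proofs of Theorems 1–4 and Corollary 1

We begin with identities and limits that need only **(A)**, **(C)** and i.i.d. $\xi_i$ with $E|\xi|<\infty$. Put

$$m=E\xi,\qquad Z=\xi-cm,\qquad e=\delta-\beta\varepsilon,\qquad\sigma^2=Ee^2.$$

Then $\sigma^2>0$ by **(A)**. Let $(\kappa,\rho)=(\beta,\delta)$ if $j=1$, and $(\kappa,\rho)=(1,\varepsilon)$ if $j=2$. In both cases $\kappa\ne0$. Define

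$$\zeta=\kappa Z+\rho,\qquad W=\rho e-E(\rho e),\qquad X=\zeta e-E(\rho e)=\kappa Ze+W. \tag{13}$$

Thus $EX=EW=0$ and $EW^2<\infty$. A subscript $i$ denotes the copy belonging to the $i$th observation. In norms and vector identities, each letter denotes the vector of its first $n$ copies.

The quantity $\zeta_i-c\overline\zeta$ equals $y_i-c\overline y$ if $j=1$, and $x_i-c\overline x$ if $j=2$. Hence

$$w_i=(\zeta_i-c\overline\zeta)(x_i-c\overline x)-E(\rho\varepsilon),\qquad u_i=(\zeta_i-c\overline\zeta)(e_i-c\overline e)-E(\rho e).$$

Together with (5), this gives

$$U(\widehat\beta-\beta)=\overline u,\qquad u=X-c\,(\overline\zeta\,e^\circ+\overline e\,\zeta). \tag{14}$$

Expand $w_i$ and $r_i$, and apply the strong law of large numbers to every term except the one containing $Z_i^2$. Almost surely,

$$c\overline\zeta\to0,\qquad U=\kappa\,\overline{Z^2}+o(1),\qquad\overline r=\kappa\beta\,\overline{Z^2}+o(1). \tag{15}$$

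Since $\overline{Z^2}\to EZ^2\in(0,\infty]$ a.s., the side conditions for (5) hold with probability tending to one.

*Proof of necessity in Theorem 1.* Here $c=0$, so $Z=\xi$ and $u=X$. By (14), the statistic in (b) equals $T_n$ with probability tending to one.

Let $t_n$ be the statistic in (a). The variable $X$ is nondegenerate, since given errors with $e\ne0$ it is a nonconstant affine function of $\xi$. So $P(\|X^\circ\|>0)\to1$. From $V_n^2=\|X^\circ\|^2+S_n^2/n$ we get

$$T_n=t_n\sqrt{n/(n-1+t_n^2)}$$

with probability tending to one. Thus either (a) or (b) implies $T_n\xrightarrow{\mathcal D}N(0,1)$, and Lemma 3 shows that $X$ satisfies (2).

It remains to pass from $X=\kappa\xi e+W$ to $\xi$. Choose $a,R>0$ such that $p_0=P(|\kappa e|\ge2a,\ |W|\le R)>0$. For $t\ge R/a$, independence gives

$$P(|X|>at)\ge p_0P(|\xi|>t).$$

Considering $|\xi|\le t$ and $|\xi|>t$ separately, we also have

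$$\min(X^2,a^2t^2)\le(2\kappa^2e^2+a^2)\min(\xi^2,t^2)+2W^2.$$

For $t\ge1$, $E\min(\xi^2,t^2)\ge g_\xi(1)>0$. Taking expectations therefore gives $g_X(at)\le Cg_\xi(t)$ for $t\ge1$, with a constant $C$. Consequently

$$P(|\xi|>t)\le p_0^{-1}P(|X|>at)=o(g_X(at))=o(g_\xi(t)),$$

and **(B)** follows from Remark 1. $\square$

*Proof of Theorem 2, of sufficiency in Theorem 1, and of Corollary 1 for $\widehat\beta$.* Assume **(B)**. Being a translate of $\xi$, the variable $Z$ is in DAN with the same $b_n=\sqrt n\,\ell_n$. Note that $\sqrt n=O(b_n)$. We first show that, for some constants $q,\tau>0$,

$$\max_{i\le n}|Z_i|=o_P(b_n),\quad\frac{\|Z\|^2}{b_n^2}\xrightarrow Pq,\quad\frac{\|X\|}{b_n}\xrightarrow P\tau,\quad\frac{n\overline X}{b_n}\xrightarrow{\mathcal D}N(0,\tau^2). \tag{16}$$

If $\operatorname{Var}\xi<\infty$, these are the classical limits for square-integrable i.i.d. variables. Here $\tau>0$, because conditioning on the errors gives

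$$\operatorname{Var}X\ge\kappa^2\sigma^2\operatorname{Var}\xi>0. \tag{17}$$

If $\operatorname{Var}\xi=\infty$, then $n\overline W$ and $\|W\|$ are $O_P(\sqrt n)=o_P(b_n)$. Lemma 4 and (13) then give (16), with $q=1$ and $\tau=|\kappa|\sigma$.

By (16) and **(A)**, $\|\zeta\|$ and $\|x\|$ are $O_P(b_n)$, and $\max_i|x_i|=o_P(b_n)$. Using (15) as well, we obtain

$$\frac{nU}{b_n^2}\xrightarrow P\kappa q,\qquad\|w\|\le2\max_i|x_i|\,\|\zeta\|+\sqrt n\,|E(\rho\varepsilon)|=o_P(b_n^2). \tag{18}$$

Since $c\overline\zeta\to0$ and $\overline e=O_P(n^{-1/2})$, (14) gives

$$n(\overline u-\overline X)=-cn\overline\zeta\,\overline e=o_P(\sqrt n),\qquad\|u-X\|\le|c\overline\zeta|\,\|e\|+|\overline e|\,\|\zeta\|=o_P(b_n). \tag{19}$$

Combining (14), (16), (18) and (19),

$$\frac{n\overline u}{b_n}\xrightarrow{\mathcal D}N(0,\tau^2),\qquad\frac{\|u\|}{b_n}\xrightarrow P\tau,\qquad b_n(\widehat\beta-\beta)\xrightarrow{\mathcal D}N\Big(0,\frac{\tau^2}{\kappa^2q^2}\Big). \tag{20}$$

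This proves (b) and the slope part of Corollary 1. Finally,

$$\|u^\circ-u\|=\sqrt n\,|\overline u|=o_P(b_n),\qquad\|\widetilde u-u\|=|\widehat\beta-\beta|\,\|w\|=o_P(b_n). \tag{21}$$

By the triangle inequality, $\|u^\circ\|/b_n$ and $\|\widetilde u\|/b_n$ also tend to $\tau$ in probability. This proves (a) and (7). $\square$

*Proof of Theorem 3 and of Corollary 1 for $\widehat\alpha$.* By (6) and (14), $v=e-(\overline x/U)u$ and $\widehat\alpha-\alpha=\overline v$. Put $h=m/(\kappa EZ^2)$ if $\operatorname{Var}\xi<\infty$, and $h=0$ otherwise. In both cases, (15) and (18) give

$$\overline x/U=O_P(\ell_n^{-2}),\qquad\overline x/U-h=o_P(\ell_n^{-1}).$$

The variables $Y_i=e_i-hX_i$ are i.i.d. and centered, with finite variance $\nu^2$. If $h=0$, then $\nu^2=\sigma^2>0$. If $h\ne0$, conditioning as in (17) gives $\nu^2\ge h^2\kappa^2\sigma^2\operatorname{Var}\xi>0$. Now

$$v-Y=-(\overline x/U-h)\,u-h\,(u-X).$$

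The first vector on the right has coordinate sum and norm $o_P(\sqrt n)$, by (20). So does the second, by (19), because $h\ne0$ only if $\ell_n$ is constant. The classical CLT and the law of large numbers for the $Y_i$ therefore yield

$$\sqrt n(\widehat\alpha-\alpha)\xrightarrow{\mathcal D}N(0,\nu^2),\qquad\|v^\circ\|/\sqrt n\xrightarrow P\nu.$$

This proves (a) and the rest of Corollary 1. For (b), use (20) and (21) to get

$$\|\widetilde v^{\,\circ}-v^\circ\|\le|\widehat\beta-\beta|\,\|x\|+|\overline x/U|\,\|\widetilde u-u\|=O_P(1)+o_P(\sqrt n/\ell_n)=o_P(\sqrt n).\qquad\square$$

*Proof of Theorem 4.* Consider the quadratic polynomial

$$Q(t)=F(\widehat\beta-t)^2-z^2\|A-tB\|^2.$$

The vector $A-\beta B$ is $u^\circ$ or $u$, so Theorem 2 gives $P(Q(\beta)\le0)\to1-\gamma$.

By (18), $F/b_n^4\xrightarrow P\kappa^2q^2>0$ and $\|B\|^2=o_P(b_n^4)$. Hence the leading coefficient $F-z^2\|B\|^2$ is positive with probability tending to one. On that event $Q$ has real roots, since $Q(\widehat\beta)\le0$, and $\{t:Q(t)\le0\}$ is the interval between them. The discriminant of $Q$ is $4D$, so its roots are those in (8). $\square$
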